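\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Var{\operatorname{Var}}
\newcommand\half{\tfrac12}

\begin{document}

\title{On the longest ribs of the stopped spider process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the total length of the $k$ longest ribs of a Walsh Brownian motion on $n$ rays, chosen with arbitrary probabilities. For every $k\le n$ we identify the best constant in
$$\E D_\tau\le C\sqrt{\E\tau},$$
and an extremal stopping time, through the unique solution of an explicit Volterra-type equation. We also determine $C$ up to an error of order $1/C$, uniformly in all parameters. In particular, Dubins' constants satisfy $c_n^2=(\log n)^2+\pi^2/3-2+o(1)$. For the diameter, the best constant valid for all spider processes is $\big(3-\sqrt2/3+\log(1+\sqrt2)\big)^{1/2}$.
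\end{abstract}

\maketitle

\section{Introduction.}
The spider process, or Walsh Brownian motion, goes back to Walsh \cite{Walsh}; we use the description of Barlow, Pitman and Yor \cite{BPY}. Take rays $R_1,\dots,R_n$ with a common origin and a probability vector $p=(p_1,\dots,p_n)$ with positive entries. Place the excursions of a reflecting Brownian motion $X$ on the rays independently, using $R_i$ with probability $p_i$. The resulting process $S$ is the spider process. We write $I_t$ for the index of the ray containing $S_t$, and $Y^i_t$ for the length of the part of $R_i$ visited by time $t$. The coordinates of $Y_t=(Y^1_t,\dots,Y^n_t)$ are called the \emph{ribs}.

Let $y_{(1)}\ge\dots\ge y_{(n)}$ denote the ordered coordinates of a vector $y$. Fix $1\le k\le n$ and put
$$G(y)=y_{(1)}+\dots+y_{(k)},\qquad D_t=G(Y_t).$$
Our subject is the least constant $C=C(p,k)$ such that
\begin{equation}\label{main}
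\E D_\tau\le C\sqrt{\E\tau}
\end{equation}
for all integrable stopping times $\tau$. For uniform $p$ we denote it by $C_{n,k}$, and we set $c_n=C_{n,n}$.

Three values of $k$ have been studied. For $k=1$ the rays play no role, and Dubins and Schwarz \cite{DS} showed that $C=\sqrt2$. For $k=2$, $D$ is the diameter of the trajectory in the British rail metric. Dubins, Gilat and Meilijson \cite{DGM} proved that $C_{2,2}=\sqrt3$, and Bednarz, Ernst and Os\k{e}kowski \cite{BEO} found $C_{n,2}$ for $n\ge3$. The case $k=n$ with uniform $p$ is Dubins' spider problem. Ernst \cite{E} conjectured that the pattern $c_n=\sqrt{n+1}$ breaks down at $n=3$, and drew attention to the behaviour of $c_n$ for large $n$. Peskir \cite{P} has since presented a solution of Dubins' problem for $n\ge3$. We have had access only to the opening of that report, so we have not compared its conclusions with ours, and we claim no priority for that case of Theorem \ref{T1}.

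We treat all $k$ and all $p$. For $y\in[0,\infty]^n$, let $y^{i,v}$ be the vector $y$ with its $i$-th coordinate replaced by $v$, and write
$$y^i=y^{i,\infty},\qquad \tilde y_i=y_i\vee y_{(k)}.$$

\begin{theorem}\label{T1}
There is exactly one bounded Borel function $h\ge0$ on the set $\{y\in[0,\infty]^n:y_{(k)}>0\}$ which vanishes for $y_{(k)}\ge\frac12$ and satisfies
\begin{equation}\label{eq}
\sum_{i=1}^np_i\left\{\int_{\tilde y_i}^\infty\frac{h(y^{i,v})^2-h(y)^2}{v^2}\,dv+\log^+\frac{h(y^i)+\frac12}{\tilde y_i}-2h(y^i)\right\}=0 .
\end{equation}
It extends continuously to $[0,\infty]^n$, and the best constant in \eqref{main} is
$$C(p,k)=2h(0).$$
Equality in \eqref{main} holds for the nonzero integrable stopping time
\begin{equation}\label{taustar}
\tau_*=\inf\big\{t\ge0:\ h(Y_t)\le X_t\le \tilde Y^{I_t}_t-\half\big\}.
\end{equation}
\end{theorem}

If $y_i=\infty$, the $i$-th bracket in \eqref{eq} is just $-2h(y)$. The equation is triangular: it is a quadratic equation for $h(y)$ in terms of the values of $h$ at larger vectors, and it can be solved by iteration (Remark \ref{iter}). We do not have a closed form for $C$ when $k\ge3$. However, $C$ is always close to the elementary quantity
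$$m=m(p,k)=\E D_{T_1}\ge1,\qquad\text{where } T_r=\inf\{t:X_t=r\}.$$
We shall see that
\begin{equation}\label{mform}
m(p,n)=\sum_{i=1}^n\frac{p_i\log(1/p_i)}{1-p_i},\qquad m_{n,k}=\sum_{j=1}^k\int_0^1\prod_{l=1}^{j-1}\frac{(n-l)(1-t)}{n-l+lt}\,dt,
\end{equation}
where $m_{n,k}$ refers to uniform $p$, and the first sum is read as $1$ if $n=1$.

\begin{theorem}\label{T2}
\textup{(i)} For all $n$, $p$ and $k$,
$$\sqrt{m^2+1}\le C\le1+\sqrt{(m-1)^2+4}.$$

\textup{(ii)} With an absolute implied constant,
$$C^2=m^2+\kappa+O\big(m^{-1}\log^2(m+1)\big),$$
where $\kappa=\kappa(p,k)\in[1,2]$ is given by \eqref{kappa} below.

\textup{(iii)} As $k\to\infty$, we have $C_{n,k}^2-m_{n,k}^2\to\pi^2/3-2$ uniformly in $n\ge k$. In particular,
$$c_n^2=(\log n)^2+\frac{\pi^2}{3}-2+o(1).$$
\end{theorem}

The last two results concern the total length and the diameter. They also cover Walsh Brownian motions whose excursions choose their directions according to an arbitrary probability measure on the circle, called the \emph{spinning measure}. Let $\Ent(p)=\sum_ip_i\log(1/p_i)$.

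\begin{theorem}\label{T3}
For every $p$,
$$\Ent(p)<C(p,n)\le\sqrt{(1+\Ent(p))^2+1}\le\Ent(p)+\sqrt2,$$
and the additive constants $0$ and $\sqrt2$ are best possible. For a general spinning measure, the total length of the ribs satisfies \eqref{main} with a finite constant if and only if the measure is purely atomic and has finite entropy.
\end{theorem}

\begin{theorem}\label{T4}
For $n\ge2$, let $g_n:[0,\frac12]\to[0,\infty)$ be the inverse of
$$\zeta_n(s)=\frac{(n-1)^2}2-(n-1)s-\frac{n(n-2)}2e^{-2s/(n-1)}.$$
Then
\begin{equation}\label{diam}
C_{n,2}^2=4-4n\int_0^{1/2}\frac{z\,dz}{z+(n-1)\big(g_n(z)+\frac12\big)}.
\end{equation}
For every spinning measure, the diameter satisfies \eqref{main} with the constant
$$C_\infty=\Big(3-\frac{\sqrt2}3+\log(1+\sqrt2)\Big)^{1/2}=1.8466\ldots,$$
and no smaller constant works for all spinning measures.
\end{theorem}

Formula \eqref{diam} is a single-integral form of the constant of \cite{BEO}, where the function $-\zeta_n$ already appears.

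Let us describe the method. As in \cite{DS,DGM,BEO}, scaling leads to the optimal stopping problem $\sup_\tau\E(D_\tau-\tau)$. We do not guess its value function. Instead, we regard its restriction to the origin as the unknown and solve the problem on each ray in terms of this unknown. Equation \eqref{eq} then says that the slopes at the origin balance. An important point is that the length of a sufficiently long rib is irrelevant, because the optimally stopped process never returns to its tip; for $k=2$ this reduction is used in \cite{BEO}. Theorem \ref{T2} comes from an exact comparison with stopping at the exit from a ball.

Section \ref{S2} contains the one-ray problem and the facts we need about exit from a ball. The value function is analysed in Section \ref{S3}, and Theorem \ref{T1} is proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} contain the remaining proofs.

\section{Preparation.}\label{S2}

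\subsection{A related optimal stopping problem}
Let $0\le x\le v$ and $v>0$. Let $B$ be a Brownian motion started at $x$, let $T_0$ be its hitting time of $0$, and put $M_t=v\vee\sup_{s\le t}B_s$. Given a reward $g$ paid at the origin, set
\begin{equation}\label{oneray}
V_g(x,v)=\sup_{\tau\le T_0}\E\big[M_\tau-v-\tau+g(M_\tau)1_{\{\tau=T_0\}}\big],
\end{equation}
the supremum being over integrable stopping times. We allow $v=\infty$, with $M_\tau-v=0$. This is a variant of the problem of \cite{DS}, and we verify its solution using the martingales of Az\'ema and Yor \cite{AY}.

\begin{lemma}\label{L1}
Let $\beta\ge0$ and $b=\beta+\frac12$. Suppose that $g$ is Lipschitz, nonincreasing and equal to $\beta^2$ on $[b,\infty]$. Then
\begin{equation}\label{Vg}
V_g(x,v)=\begin{cases}
\big((\beta-x)^+\big)^2+\big((x-v+\frac12)^+\big)^2&\text{if }v\ge b,\\[3pt]
\displaystyle(x-\beta)^2+\int_v^b\Big[\frac xt-\Big(1-\frac xt\Big)g'(t)\Big]dt&\text{if }v<b.
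\end{cases}
\end{equation}
In particular, $V_g(x,v)>0$ if $0<x\le v<b$. Moreover, as $x\downarrow0$ we have $V_g(x,v)=g(v)+a(v)x+O(x^2)$, where
\begin{equation}\label{slope}
a(v)=-2\beta+\int_v^{v\vee b}\frac{1+g'(t)}t\,dt=-2\beta+\log^+\frac bv+\int_v^\infty\frac{g(t)-g(v)}{t^2}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{Vg} by $V$. It is continuous and nonnegative, and $V(0,v)=g(v)$. For $v<b$ we have $V=g(v)+a(v)x+x^2$. The function $A(v)=v+g(v)+va(v)$ satisfies $A'=a$, so
$$v+V(x,v)-x^2=A(v)+A'(v)(x-v).$$
Hence $M_t+V(B_t,M_t)-t$ is a martingale until $B$ hits $0$ or $b$.

For $v\ge b$, the function $V$ is of class $C^1$ and $V_v=-1$ on the diagonal. Also $V_{xx}\le2$ almost everywhere, with equality where $V>0$. By It\^o's formula, $M_t+V(B_t,M_t)-t$ is therefore a supermartingale up to $T_0$, and a martingale until $V(B,M)$ vanishes or $B$ hits $0$. The latter time is integrable, since it is at most an exit time from a bounded interval followed by the time needed for a drawdown of size $\frac12$. As $V$ is bounded along the path, optional sampling gives $V_g=V$. The second form of \eqref{slope} follows by integration by parts.
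\end{proof}

\subsection{The gain}
For $y\in[0,\infty]^n$ and $w\in[0,\infty)^n$, put $A_t=\{j:y_j>t\}$ and $B_t=\{j:w_j>t\}$, and define
\begin{equation}\label{Gamma}
\Gamma(y,w)=\int_0^\infty\min\big\{(k-\#A_t)^+,\ \#(B_t\setminus A_t)\big\}\,dt .
\end{equation}
For finite $y$ this equals $G(y\vee w)-G(y)$. The following properties can be read off from \eqref{Gamma}. The function $\Gamma$ is nondecreasing in $w$, and it is nonincreasing and $1$-Lipschitz in each coordinate of $y$. Furthermore, with $e_i$ the $i$-th unit vector,
\begin{equation}\label{Gprop}
\begin{gathered}
\Gamma(y,w)=\Gamma(\tilde y,w),\qquad \Gamma(y,ve_i)=(v-\tilde y_i)^+,\\
\Gamma(y,w\vee w')=\Gamma(y,w)+\Gamma(y\vee w,w').
\end{gathered}
\end{equation}

Let $0\le x\le y_i$. Under $\Prob_{x,i,y}$, the process $S$ starts on $R_i$ at distance $x$ from the origin, and $Y_t=y\vee w_t$. Here $w_t^j$ is the greatest distance reached on $R_j$ by time $t$. We omit the index $i$ when $x=0$.

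\subsection{Stopping at the exit from a ball}
For $x\le r$, let
$$f_r(x,i,y)=\E_{x,i,y}\Gamma(y,w_{T_r}),\qquad\phi(y)=f_1(0,y).$$
The function $\phi$ is Lipschitz and nonincreasing, $\phi(0)=m$, and $f_r(0,y)=r\phi(y/r)$ by scaling. The process visits the origin before $T_r$ with probability $1-x/r$. Discarding the ribs produced before that visit, we obtain
\begin{equation}\label{flow}
f_r(x,i,y)\ge(r-x)\,\phi(y/r).
\end{equation}

Normalize the local time $\ell$ at the origin so that the heights $v$ of the excursions on the rays $R_i$ form independent Poisson point processes with intensities $p_iv^{-2}\,dv\,d\ell$ (see \cite{BPY} and \cite[Chapter XII]{RY}). Fix $r$, and let $L$ and $J$ be the local time and the ray of the first excursion reaching $r$. Let $Y^\circ(\ell)$ be the vector of ribs produced up to local time $\ell$ by the excursions lower than $r$. Then $L$, $J$ and $Y^\circ$ are independent, $L$ is exponential with mean $r$, and $J$ has law $p$. For fixed $\ell$,
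\begin{equation}\label{Ycirc}
\big(1/Y^\circ_i(\ell)\big)_{i\le n}\ \overset{\rm law}=\ \big(1/r+\xi_i/(p_i\ell)\big)_{i\le n},
\end{equation}
where the $\xi_i$ are independent standard exponential variables.

For $y\in[0,r]^n$ put $z=y\vee Y^\circ(L)$, so that $Y_{T_r}=z^{J,r}$ under $\Prob_{0,y}$. We have $\int_0^\infty(v\wedge r-u)^+v^{-2}dv=\log(r/u)$ for $0<u\le r$, and $\Prob(L>\ell)\,d\ell=r\,\Prob(L\in d\ell)$. Thus \eqref{Gprop} and the compensation formula give
\begin{equation}\label{phirep}
\phi(y/r)=\E\sum_{i=1}^np_i\log(r/\tilde z_i).
\end{equation}

The next lemma is the source of the uniformity in Theorem \ref{T2}.

\begin{lemma}\label{L2}
Let $y\in[0,1]^n$ and $x\le y_i$. Then for $j=1,2,\dots$,
$$\E_{x,i,y}\big(\phi(y)-\phi(Y_{T_1})\big)^j\le j!.$$
Equality holds when $j=1$ and $y=0$.
\end{lemma}

\begin{proof}
Let $\rho>1$. The function $f_1(\cdot,i,y)$ is affine on $[0,y_i]$. By scaling and the monotonicity of $\Gamma$,
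\begin{equation}\label{scal}
f_\rho(x,i,y)=\rho f_1\Big(\frac x\rho,i,\frac y\rho\Big)\ge\rho f_1\Big(\frac x\rho,i,y\Big)=f_1(x,i,y)+(\rho-1)\phi(y),
\end{equation}
with equality for $y=0$. Now follow the process after $T_1$. Before $X$ leaves $(0,\rho)$, the current rib grows by $\log\rho$ on average, and $X$ leaves through $0$ with probability $1-1/\rho$. Since $\phi$ is Lipschitz, we get, as $\rho\downarrow1$,
$$f_\rho(x,i,y)-f_1(x,i,y)=\log\rho+(1-1/\rho)\big(\E_{x,i,y}\phi(Y_{T_1})+O(\rho-1)\big).$$
Comparison with \eqref{scal} proves both claims for $j=1$.

The rest is the usual energy inequality (cf.\ \cite{G}). The process $K_t=\phi(y)-\phi(Y_{t\wedge T_1})$ is continuous, bounded and nondecreasing, and
$$K_\infty^j=j\int_0^\infty(K_\infty-K_t)^{j-1}dK_t.$$
By the strong Markov property and induction, the optional projection of the integrand is at most $(j-1)!$. Hence $\E K_\infty^j\le j!\,\E K_\infty\le j!$.
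\end{proof}

Finally, we check \eqref{mform}. The process reaches distance $t<1$ on $R_i$ before $T_1$ with probability $p_i/(p_i+(1-p_i)t)$. Integrating in $t$ gives the first formula. Next, let $p$ be uniform and suppose that the $l$-th rib has just reached $t$. The process returns to the origin before $T_1$ with probability $1-t$. After that, a new rib reaches $t$ before $T_1$ with probability $(n-l)/(n-l+lt)$. So the product in \eqref{mform} is the probability that the $j$-th longest rib exceeds $t$ at time $T_1$, and the second formula follows.

\section{On the value function.}\label{S3}
Define
$$U(x,i,y)=\sup_\tau\E_{x,i,y}\big(\Gamma(y,w_\tau)-\tau\big),\qquad H(y)=U(0,y),\qquad h=\sqrt H,$$
where $\tau$ runs over the integrable stopping times. We show in five steps that $h$ satisfies \eqref{eq} and describes the stopping region.

\smallskip
\emph{Step 1. General properties.} Since $\Gamma(y,w_t)\le n\sup_{s\le t}X_s$, the variable $\sup_t(\Gamma(y,w_t)-t/2)$ is integrable. Thus $0\le U<\infty$. The function $U$ is nonincreasing and $1$-Lipschitz in each coordinate of $y$, and $U(x,i,y)=U(x,i,\tilde y)$. It is also continuous in the position, because with high probability $S$ reaches a given nearby point quickly and without going far.

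We use the following standard facts about optimal stopping with a continuous value function (\cite[Chapter 3]{Sh}, \cite[Chapter I]{PS}). The process
$$N_t=\Gamma(y,w_t)-t+U(X_t,I_t,Y_t)$$
is a supermartingale. The first time $\tau_*$ at which $U(X,I,Y)$ vanishes is integrable and optimal, and $N$ stopped at $\tau_*$ is a uniformly integrable martingale. The supermartingale property holds in any filtration in which $S$ is Markov with the same transition law, so randomization does not increase $U$.

Apply these facts up to the first visit to the origin. By \eqref{Gprop}, whenever $\tilde y_i>0$,
\begin{equation}\label{DP}
U(x,i,y)=V_g(x,\tilde y_i),\qquad\text{where }g(v)=H(y^{i,v}).
\end{equation}
Next, let $y_{(k)}>0$ and $0<\varepsilon<y_{(k)}$. Start from the origin and stop at $T_\varepsilon$. There is no gain up to this time, so
\begin{equation}\label{ball}
H(y)\ge\sum_ip_iU(\varepsilon,i,y)-\varepsilon^2.
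\end{equation}
If $H(y)>0$ and $\varepsilon$ is small, then $T_\varepsilon\le\tau_*$ and equality holds.

\smallskip
\emph{Step 2. An a priori bound.} On $[\tilde y_i,\infty]$, the function $g$ in \eqref{DP} is at most the constant $H(y)$. Hence
\begin{equation}\label{const}
U(x,i,y)\le V_{H(y)}(x,\tilde y_i),
\end{equation}
and the right-hand side is given by Lemma \ref{L1} with $\beta=h(y)$. If $h(y)>0$, insert this into the equality in \eqref{ball} and let $\varepsilon\downarrow0$. We obtain
\begin{equation}\label{apriori}
2h(y)\le\sum_ip_i\log^+\frac{h(y)+\frac12}{\tilde y_i}\qquad(y_{(k)}>0),
\end{equation}
which is trivially true also when $h(y)=0$. For $y_{(k)}\ge\frac12$ this gives $2h\le\log(1+2h)$. Therefore
\begin{equation}\label{vanish}
h(y)=0\qquad\text{if }y_{(k)}\ge\half .
\end{equation}

\smallskip
\emph{Step 3. Long ribs.} We claim that
\begin{equation}\label{long}
y_i\ge h(y)+\half\quad\Longrightarrow\quad H(y)=H(y^i).
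\end{equation}
By \eqref{vanish} we may assume that $y_{(k)}<\frac12$. By \eqref{const} and \eqref{Vg}, we have $U(h(y),i,y)=0$, and the same is true with $y$ replaced by any larger vector. So under $\Prob_{0,y}$ the process does not go beyond $h(y)$ on $R_i$ before $\tau_*$, and $w^i_{\tau_*}\le y_i$.

Consider the set of $j$ with $Y^j_t\ge\frac12$. Initially it contains $i$ and has fewer than $k$ elements, and it grows by one element at a time. Once it has $k$ elements, \eqref{vanish} shows that the process is stopped before it can change rays. Consequently, for $w=w_{\tau_*}$ and $t\ge y_i$, the set $A_t\cup B_t$ in \eqref{Gamma} omits $i$ and has at most $k-1$ elements. Adding $i$ to $A_t$ then leaves the integrand unchanged. Thus $\Gamma(y,w_{\tau_*})=\Gamma(y^i,w_{\tau_*})$, which gives $H(y)\le H(y^i)$. The reverse inequality is monotonicity, so \eqref{long} is proved.

Now fix any $y$ and $i$. By continuity and monotonicity, the equation $v=h(y^{i,v})+\frac12$ has a root. By \eqref{long}, this root equals $h(y^i)+\frac12$. Hence
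\begin{equation}\label{flat}
H(y^{i,v})=H(y^i)\qquad\text{for all }v\ge h(y^i)+\half .
\end{equation}
In particular, $H$ is unchanged when the coordinates are truncated at $h(0)+\frac12$. So $h$ is continuous on $[0,\infty]^n$.

\smallskip
\emph{Step 4. The equation.} By \eqref{flat}, Lemma \ref{L1} applies to \eqref{DP} with $\beta=h(y^i)$. Let $y_{(k)}>0$. Then $U(x,i,y)=H(y)+a_i(y)x+O(x^2)$, and by \eqref{slope} the slope $a_i(y)$ is exactly the $i$-th bracket in \eqref{eq}. From \eqref{ball} we get $\sum_ip_ia_i\le0$, with equality if $H(y)>0$. If $H(y)=0$, then every $a_i$ is nonnegative because $U\ge0$, so again equality holds. Thus
\begin{equation}\label{balance}
\sum_ip_ia_i(y)=0,
\end{equation}
which is \eqref{eq}.

\smallskip
\emph{Step 5. The stopping region.} Suppose that $0<y_{(k)}<\frac12$ and $H(y)=0$. Then $a_i=\log^+(1/(2\tilde y_i))$ for all $i$, which contradicts \eqref{balance}. By monotonicity, it follows that $H(y)>0$ whenever $y_{(k)}<\frac12$. Together with \eqref{vanish}, this proves the case $x=0$ of the equivalence
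\begin{equation}\label{region}
U(x,i,y)=0\quad\Longleftrightarrow\quad h(y)\le x\le\tilde y_i-\half .
\end{equation}
Let $x>0$. If $\tilde y_i\ge h(y^i)+\frac12$, then $h(y)=h(y^i)$ by \eqref{flat}, and \eqref{region} follows from the first line of \eqref{Vg}. Otherwise $U(x,i,y)>0$ by Lemma \ref{L1}, while $h(y)\ge h(y^i)>\tilde y_i-\frac12$, so both sides of \eqref{region} fail. Thus $\tau_*$ is the stopping time \eqref{taustar}.

\section{Proof of Theorem \ref{T1}.}\label{S4}
Section \ref{S3} provides a solution of \eqref{eq} with the required properties. We show that it is the only one.

\begin{lemma}\label{L3}
Equation \eqref{eq} has at most one bounded nonnegative Borel solution vanishing for $y_{(k)}\ge\frac12$.
\end{lemma}

\begin{proof}
Let $h_1$ and $h_2$ be two solutions and put $\delta=|h_1^2-h_2^2|$. We use induction on the size of the set $F=\{i:y_i<\infty\}$. If $\#F\le n-k$, then $y_{(k)}=\infty$ and both solutions vanish. Otherwise, for $0<y_{(k)}<\frac12$, put $\sigma=\sum_{i\in F}p_i/\tilde y_i$ and $q=\sum_{i\notin F}p_i$. Then \eqref{eq} reads
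\begin{equation}\label{quad}
\sigma h(y)^2+2qh(y)=\sum_{i\in F}p_i\left\{\int_{\tilde y_i}^\infty\frac{h(y^{i,v})^2}{v^2}\,dv+\log^+\frac{h(y^i)+\frac12}{\tilde y_i}-2h(y^i)\right\}.
\end{equation}
By the induction hypothesis, $h_1(y^i)=h_2(y^i)$ for $i\in F$. The differences $h_1-h_2$ and $h_1^2-h_2^2$ have the same sign, so subtraction gives
$$\delta(y)\le\frac1\sigma\sum_{i\in F}p_i\int_{\tilde y_i}^\infty\delta(y^{i,v})\,\frac{dv}{v^2}=:P\delta(y).$$
Here $P$ is a Markov kernel, which we stop on the set $\{y_{(k)}\ge\frac12\}$, where $\delta=0$.

The coordinates of the corresponding chain do not decrease, and $\sigma\le1/y_{(k)}$. Start the chain at a point with $y_{(k)}\ge\eta>0$. Until it is stopped, each step raises a new coordinate to at least $\frac12$ with probability at least $2\eta\min_ip_i$. After at most $k$ such steps it is stopped. Since $\delta$ is bounded, $\delta\le P^j\delta\to0$ as $j\to\infty$.
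\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
It remains to identify the constant. By the definition of $H$ and Brownian scaling,
$$\E D_\tau\le\lambda\,\E\tau+H(0)/\lambda\qquad\text{for all }\lambda>0.$$
Minimizing over $\lambda$ gives \eqref{main} with the constant $2h(0)$. Since $H(0)>0$, the optimal time $\tau_*$ is nonzero, and
$$\E D_{\tau_*}=H(0)+\E\tau_*\ge2h(0)\sqrt{\E\tau_*}.$$
So the constant is attained.
\end{proof}

\begin{rem}\label{iter}
Lemma \ref{L3} also gives an algorithm. Treat the sets $F$ in order of increasing size. For each of them, start from $0$ and repeatedly solve \eqref{quad} for $h(y)\ge0$, using the positive part of the right-hand side. After $j$ steps the error in $h^2$ is at most $P^jH$, which decays geometrically on $\{y_{(k)}\ge\eta\}$. Finally, $0\le H(0)-H(y)\le G(y)$. For uniform $p$, the function $h$ depends only on the $k$ largest coordinates.
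\end{rem}

\section{Proof of Theorem \ref{T2}.}\label{S5}
Throughout this section we write
$$r=h(0)+\half=\frac{C+1}2,\qquad\varepsilon=C-m,\qquad\Delta(y)=m-\phi(y/r)\ge0 .$$
Note that
\begin{equation}\label{rm}
rm-r^2=\frac{m^2-(1+\varepsilon)^2}4 .
\end{equation}
By Lemma \ref{L2} and scaling, when the process starts from $y=0$ we have $\E\Delta(Y_{T_r})=1$ and $\E\Delta(Y_{T_r})^j\le j!$. We define
\begin{equation}\label{kappa}
\kappa=\E\Delta(Y_{T_r})^2=1+\Var\phi(Y_{T_1})\in[1,2].
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Comparing \eqref{DP} with the case $g=0$ of Lemma \ref{L1}, we see that $U\ge\frac14$ at the tip of a longest rib of length at least $\frac12$. Apply the supermartingale property of $N$ at the time $T_{m/2}$. This gives $H(0)\ge m^2/2-m^2/4+\frac14$, which is the lower bound. In particular, $\varepsilon>0$ and $r>1$.

For the upper bound, let $\sigma=\tau_*\wedge T_r$ and $\psi=\phi(Y_\sigma/r)$. By \eqref{Vg}, the value of $U$ at time $T_r$ is $\frac14$. Since $\E\sigma=\E X_\sigma^2$, the martingale property of $N$ gives
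$$H(0)=\E\big[D_\sigma-X_\sigma^2+\tfrac141_{\{X_\sigma=r\}}\big].$$
On the other hand, \eqref{flow} gives $rm=\E D_{T_r}\ge\E[D_\sigma+(r-X_\sigma)\psi]$. Therefore
$$H(0)\le rm+\E\big[-(r-X_\sigma)\psi-X_\sigma^2+\tfrac141_{\{X_\sigma=r\}}\big].$$
The last bracket is at most $(r-\psi/2)^2-r^2$. For $X_\sigma<r$ this follows by maximizing a quadratic. For $X_\sigma=r$ it follows from
$$r-\psi/2=\big(1+\varepsilon+\Delta(Y_\sigma)\big)/2\ge\half.$$
Using \eqref{rm} and $\Delta(Y_\sigma)\le\Delta(Y_{T_r})$, we conclude that
$$C^2\le m^2+2(1+\varepsilon)\E\Delta(Y_\sigma)+\E\Delta(Y_\sigma)^2\le m^2+2(C-m)+4 .$$
This is the same as $(C-1)^2\le(m-1)^2+4$.
\end{proof}

Part (i) shows that $\varepsilon\le2$ and $\varepsilon=O(1/m)$, and that $r$ is comparable with $m$. For the finer estimate we need an exact identity. Put $d(y)=h(0)-h(y)$, so that $0\le d\le r-\frac12$.

\begin{lemma}\label{L4}
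Let $y\in[0,r]^n$, and let $z$ and $J$ be as in Section \ref{S2}. Then, with $d=d(Y_{T_r})$,
\begin{equation}\label{ident}
H(y)=r\phi(y/r)-r^2+\E_{0,y}\Big[\big(d+\half\big)^2-r\log\frac r{(r-d)\vee\tilde z_J}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $y$ and are unchanged when $y$ is replaced by $\tilde y$. So we may assume that all coordinates of $y$ are positive. Then $y\vee Y^\circ(\ell)$ is a Markov jump process with bounded rates and generator
$$\mathcal LF(y)=\sum_ip_i\int_{y_i}^r\big(F(y^{i,v})-F(y)\big)\frac{dv}{v^2}.$$
We have $H(y^{i,v})=H(y)$ for $y_i\le v\le\tilde y_i$, and $H(y^{i,v})=H(y^i)$ for $v\ge r$ by \eqref{flat}. Hence \eqref{eq} can be written as
$$H(y)-r\mathcal LH(y)=\sum_ip_i\Big[h(y^i)^2-2rh(y^i)+r\log^+\frac{h(y^i)+\frac12}{\tilde y_i}\Big].$$
Since $L$ is an independent exponential time with mean $r$, the resolvent identity shows that $H(y)$ is the expectation of the right-hand side evaluated at $z$. Subtract $r$ times \eqref{phirep} and complete the square. The result is \eqref{ident}, because $J$ is independent of $z$ with law $p$, and $h(z^J)=h(Y_{T_r})=r-\frac12-d$.
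\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
All implied constants are absolute.

\emph{Part 1. Comparison of $d$ and $\Delta$.} For $y\in[0,r]^n$ put $\Psi(y)=H(y)-r\phi(y/r)+r^2$. Stopping at $T_r$ shows that $\Psi\ge0$. From $H=(r-\frac12-d)^2$ we get
\begin{equation}\label{dD}
d\,(2r-1-d)=r(\varepsilon+\Delta)+\tfrac14-\Psi .
\end{equation}
Since $2r-1-d\ge r/2$, it follows that $d\le2\Delta+5$. Now \eqref{ident} and Lemma \ref{L2} give
$$\Psi(y)\le\E_{0,y}\big(2\Delta(Y_{T_r})+6\big)^2=O\big((1+\Delta(y))^2\big).$$
Returning to \eqref{dD}, we find
\begin{equation}\label{dD2}
2d=\Delta+O\big((1+\Delta)^2/m\big).
\end{equation}

\emph{Part 2. The identity at $y=0$.} Evaluate $d$ and $\Delta$ at $Y_{T_r}$. By \eqref{ident} and \eqref{rm},
$$C^2=m^2-2\varepsilon-\varepsilon^2+4\E d^2+4\E Q,\qquad Q=d-r\log\frac r{(r-d)\vee\tilde z_J}.$$
By \eqref{dD2} and the moment bounds for $\Delta$, we have $4\E d^2=\kappa+O(1/m)$. It remains to estimate $\E Q$.

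Since $r-d\ge\frac12$, we have $r\le(r-d)(1+2d)$. Hence
$$Q\ge d-\frac{rd}{r-d}\ge-\frac{d^2(1+2d)}r,$$
and the expectation of the last term is $O(1/m)$. In the other direction, $r\log(r/u)\ge r-u$ gives, for any $t>0$,
$$Q\le\big(d-(r-\tilde z_J)\big)^+\le(d-t)^++\big(t-(r-z_{(1)})\big)^+.$$
By \eqref{Ycirc}, $z_{(1)}$ is uniform on $(0,r)$, so the second term has mean at most $t^2/(2r)$. Moreover, $\E e^{\Delta/2}\le2$ and $d\le2\Delta+5$, so the first term has mean $O(e^{-t/4})$. Taking $t=4\log(m+1)$ completes the proof.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By (ii) and \eqref{kappa}, it suffices to show that $m_{n,k}\to\infty$ and $\Var\phi(Y_{T_1})\to\pi^2/3-3$, uniformly in $n\ge k$. We use the excursion description of Section \ref{S2} with radius $1$.

Apply \eqref{phirep} at the point $Y_{T_1}$, using an independent copy of $(Y^\circ,L)$. Call its time $L'$, and put $\Sigma=L+L'$. The resulting vector has $J$-th coordinate $1$. Given $(L,L',J)$, its other coordinates are distributed as in \eqref{Ycirc} with $\ell=\Sigma$. Hence $\phi(Y_{T_1})$ is the conditional expectation, given $(L,Y_{T_1})$, of
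$$\Lambda=\frac1n\sum_{j=2}^n\log\Big(1+\frac{n\eta_{l(j)}}\Sigma\Big),\qquad l(j)=(j\wedge k)-1.$$
Here $\eta_1\le\dots\le\eta_{n-1}$ are the order statistics of $n-1$ independent standard exponential variables, independent of $(L,L')$.

In law, $\eta_l=\sum_{a=1}^l\xi_a/(n-a)$. Thus $n\E\eta_l\ge l$, and $\eta_l/\E\eta_l$ is a convex combination of $\xi_1,\dots,\xi_l$. Since $(n-l)/(n-a)\ge1/(l-a+1)$, its largest weight is at most $(1+\frac12+\dots+\frac1l)^{-1}$. Consequently
$$W_l=\frac{\Sigma+n\eta_l}{n\E\eta_l}\longrightarrow1\quad\text{in $L^2$ as $l\to\infty$, uniformly in $n>l$}.$$
By convexity, $\E W_l^{-1/2}\le\E\xi_1^{-1/2}<\infty$. So the variables $\log^2W_l$ are uniformly integrable, and $\sup_n\|\log W_l\|_2$ is bounded and tends to $0$. Averaging over $j$, we obtain, as $k\to\infty$,
$$\Lambda=\gamma_{n,k}-\log\Sigma+o(1)\ \text{ in }L^2,\qquad\gamma_{n,k}=\frac1n\sum_{j=2}^n\log\big(n\E\eta_{l(j)}\big)\to\infty,$$
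uniformly in $n\ge k$. Therefore $m_{n,k}\ge\E\phi(Y_{T_1})\to\infty$, and $\Var\phi(Y_{T_1})$ tends to the variance of
$$\E[\log\Sigma\mid L]=\E\log L'+\int_0^\infty\frac{1-e^{-tL}}{t(1+t)}\,dt .$$
The covariance of $e^{-tL}$ and $e^{-uL}$ is $tu/((1+t)(1+u)(1+t+u))$. With the substitution $\alpha=t/(1+t)$, $\beta=u/(1+u)$, the limiting variance becomes
\begin{align*}
\int_0^\infty\!\!\int_0^\infty\frac{dt\,du}{(1+t)^2(1+u)^2(1+t+u)}&=\int_0^1\!\!\int_0^1\frac{(1-\alpha)(1-\beta)}{1-\alpha\beta}\,d\alpha\,d\beta\\
&=\sum_{j\ge1}\frac1{j^2(j+1)^2}=\frac{\pi^2}3-3 .
\end{align*}
The statement about $c_n$ follows because $m_{n,n}=n\log n/(n-1)$.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}.}\label{S6}
General spinning measures are handled by the following observation. Take a refining sequence of finite partitions of the set of directions which separates points. Merging the rays in each cell gives spider processes with finitely many rays, which are Markov in the original filtration. For each of them, let $D$ be the sum of the $k$ longest ribs, or of all ribs. These quantities increase to the corresponding quantity for the original process. Hence, by monotone convergence and Step 1 of Section \ref{S3}, \emph{the best constant for the original process is the limit of the best constants for the merged ones}.

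\begin{proof}[Proof of Theorem \ref{T3}]
Let $k=n$. The lower bound follows from $C>m$ and \eqref{mform}. For the upper bound, put $\beta=\Ent(p)/2$ and $y=(\beta+\frac12)p$. If $h(y)>\beta$, then \eqref{apriori} gives
$$2h(y)-\log\big(h(y)+\half\big)\le2\beta-\log\big(\beta+\half\big).$$
This is impossible, because $2s-\log(s+\frac12)$ is strictly increasing on $[0,\infty)$. Hence $h(y)\le\beta$. Since $G(w)\le G(y)+\Gamma(y,w)$, we obtain
$$C^2=4H(0)\le4\big(G(y)+H(y)\big)\le4\big(\beta+\half+\beta^2\big)=(1+\Ent(p))^2+1 .$$
The constant $\sqrt2$ is attained for $n=1$. The constant $0$ cannot be increased, since $c_n-\log n\to0$ by Theorem \ref{T2}.

For a general spinning measure, the entropies of the partitions above converge to the entropy of the measure if it is purely atomic, and to infinity otherwise. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
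Let $k=2$ and let $p$ be uniform. Then $H$ depends only on the two largest coordinates, which we now denote by $y\ge z$. Put $g(z)=h(\infty,z)$ and $b(z)=g(z)+\frac12$. Let $a_1$ be the slope on the longest rib and $a_2$ the common slope on the others. By \eqref{balance} and \eqref{slope}, for $0<z<y\wedge\frac12$,
\begin{equation}\label{two}
a_1+(n-1)a_2=0,\qquad\partial_za_2=-\frac{1+H_z}z .
\end{equation}
The functions involved are locally Lipschitz, and derivatives are understood almost everywhere.

\emph{Part 1. The case $y=\infty$.} Here $a_1=-2g$, so \eqref{two} gives $-2g'=(n-1)(1+2gg')/z$. The inverse $\zeta$ of $g$ therefore solves
\begin{equation}\label{ode}
\zeta'(s)=-2s-\frac{2\zeta(s)}{n-1},\qquad\zeta(0)=\half .
\end{equation}
Thus $\zeta=\zeta_n$ and $g=g_n$.

\emph{Part 2. The case $z<\frac12$, $z<y<b(z)$.} Here
$$a_1=\int_y^\infty\frac{H(v,z)-H(y,z)}{v^2}\,dv+\log\frac by-2g,$$
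and $H(v,z)=g^2$ for $v\ge b$. Differentiate in $z$. The terms containing $g'$ cancel, since $2g+1=2b$. By \eqref{two}, we are left with
$$\frac{(n-1)(1+H_z(y,z))}z+\frac{H_z(y,z)}y=\int_y^b\frac{H_z(v,z)}{v^2}\,dv .$$
For fixed $z$ this is a linear Volterra equation in $y$, so it has a unique bounded solution. Substitution shows that the solution does not depend on $y$ and is given by
$$1+H_z=\rho(z):=\frac z{z+(n-1)b(z)}.$$

On the diagonal we have $a_1=a_2$, so both slopes vanish there. Hence, for $0<z<y<\frac12$, \eqref{two} gives $a_1=-(n-1)\int_z^y\rho(v)v^{-1}dv$. By \eqref{slope} we also have $\partial_ya_1=-(1+H_y)/y$. Thus $1+H_y=(n-1)\rho(y)$. Since $H(\frac12,\frac12)=0$, integration yields $H(0,0)=1-n\int_0^{1/2}\rho$, which is \eqref{diam}.

\emph{Part 3. The universal constant.} By \eqref{ode}, $g_n(z)\to\sqrt{1/2-z}$ as $n\to\infty$. Dominated convergence in \eqref{diam} gives
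$$C_{n,2}^2\to4-4\int_0^{1/2}\frac{z\,dz}{\frac12+\sqrt{\frac12-z}}=3-\frac{\sqrt2}3+\log(1+\sqrt2)=C_\infty^2 .$$
Using dyadic partitions, we see that $C_\infty$ is the best constant for the uniform measure on the circle. Every spider process with finitely many rays arises from that one by merging the rays in suitable arcs, and merging does not increase $D$. So $C(p,2)\le C_\infty$ for all $p$. The observation at the start of this section extends the bound to every spinning measure.
\end{proof}

\end{document}
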